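# The MSW Effect Disappears Only in Maximal Mixing, and Only up to Terms of Order R/L

Claude

*Autonomous unpublished manuscript*

**Abstract.** In maximal mixing the Sun is known to leave the survival probability of solar neutrinos unchanged once all interference terms are discarded. We keep these terms. For two flavours we prove that the energy-averaged matter effect is at most of order $R/L$, the ratio of the solar radius to the baseline, uniformly in the mass splitting and the density profile. For smooth energy windows we find its exact leading coefficient, which never vanishes. For threefold maximal mixing and a falling density we prove a corresponding bound, uniform in the smaller splitting. We also prove the converse: for two or three flavours and any single density profile, every non-maximal mixing gives an energy-dependent effect that survives as $L\to\infty$. With more flavours the converse holds except possibly at isolated values of the density normalisation.

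---

The Mikheyev-Smirnov-Wolfenstein (MSW) mechanism [1, 2] is the accepted explanation of the energy dependence of the solar neutrino deficit. It is natural to ask for which mixings the Sun leaves no trace at all. Harrison, Perkins and Scott [3] found numerically that the energy-averaged survival probability keeps its vacuum value in twofold maximal mixing, and in threefold maximal mixing with one large splitting. Bilenky, Giunti and Kim [4] derived the absence of an effect from unitarity, for any number of flavours. They assumed that all interference terms drop out, which requires every splitting to be well above $10^{-10}$ eV$^2$. Guth, Randall and Serna [5] showed that the Earth does have an effect at night (see also [6]).

The interference terms have been studied for the exponential profile [7], by estimates of the loss of coherence [8], and in the quasi-vacuum regime [9, 10]. The closest work is that of Lisi et al. [11], who expanded in small $\Delta m^2R/E$ and found a solar phase giving corrections of order $R/L$. We know of no bound that covers all splittings and profiles at once, and of no proof that maximal mixing is the only exception. In this paper we supply both, without an adiabatic approximation.

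Let $\nu_e$ overlap $N\ge2$ mass eigenstates, with squared masses $\mu_1<\dots<\mu_N$ and weights $w_i=|U_{ei}|^2>0$. States with no overlap decouple, and degenerate states can be combined into one. By maximal mixing we mean $w_i=1/N$. We write $\mu_{ij}=\mu_i-\mu_j$, $\Delta$ and $\delta$ for the largest and smallest splittings, and $\kappa=1/2E$. In the mass basis, with phases chosen so that $u_i=\sqrt{w_i}$,

$$
i\psi'=\left[\kappa M+V(x)\,uu^T\right]\psi,\qquad \psi(0)=u,\qquad M=\mathrm{diag}(\mu_i),\qquad V=\sqrt2\,G_FN_e .\tag{1}
$$

A *profile* is any non-zero integrable $V\ge0$ whose support ends at $x=R$. We put $\Phi(x)=\int_0^xV$. The detector is at $L=R+\ell$, with vacuum in between, as in the daytime.

Let $\rho=\psi(R)\psi(R)^\dagger$, let the superscript $0$ denote $V=0$, and put $X=\rho-\rho^0$. The matter effect on the survival probability $P$ is exactly

$$
P-P^0=f(\kappa)+\sum_{i\ne j}u_iu_jX_{ij}\,e^{-i\kappa\mu_{ij}\ell},\qquad f=\sum_iw_i(\rho_{ii}-w_i).\tag{2}
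$$

In maximal mixing $f=0$, because $\rho$ has unit trace. This is the argument of [4].

We average over energy with a window of fixed relative width, and measure the effect by its largest value at any energy:

$$
\langle g\rangle(\kappa)=\int\eta(s)\,g(\kappa s)\,ds,\qquad D=\sup_{\kappa>0}\left|\langle P-P^0\rangle\right| .\tag{3}
$$

Here $\eta$ is a probability density of bounded variation, with compact support in $s>0$. Define $n_1=\int s\,|d\eta|$ and $n_2=\int s^2|d\eta'|$, with $n_2=\infty$ if $\eta$ has a jump. Two lengths characterise the profile:

$$
\int_0^Re^{i[\Phi(R)-\Phi(x)]}\,dx=R-\tau+i\tau' .\tag{4}
$$

This integral was introduced in [11], where the standard solar model gives $\tau\simeq0.87R$. Since $\Phi$ is continuous and not constant, every profile has $0<\tau<2R$.

We begin with $2\times2$ mixing, where the supremum in (3) covers all values of $\Delta m^2/E$.

**Theorem 1.** *Let $N=2$ and let $V$ be any profile.*

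*(a) In maximal mixing $D\le(1+n_1)R/\ell$, and*

$$
\left|D-\frac{c\,\tau}{\ell}\right|\le\left(1+2n_1+\frac{n_2}{2}\right)\frac{R^2}{\ell^2},\qquad c=\frac12\sup_{z>0}\left|\int\eta(s)\,zs\sin(zs)\,ds\right|>0 .\tag{5}
$$

*(b) For any other mixing, $\langle f\rangle$ is not constant on any interval of energies, and $D\to\sup|\langle f\rangle|>0$ as $\ell\to\infty$.*

The flat $\pm25\%$ energy window of [3] is $\eta=2/s^2$ on $[4/5,4/3]$, with $n_1=6$. Since $R/\ell\simeq0.0047$, no density profile and no splitting can then change the maximal-mixing prediction by more than $0.033$.

The effect is nevertheless real. A triangular window of half-width $1/4$ about $s=1$ has $n_1=8$ and $n_2=66$, and taking $z=5\pi/2$ gives $c>2.8$. With $\tau=0.87R$, Eq. (5) then gives $D>0.01$.

Eq. (5) also identifies the worst case. A thin shell at the surface with $\Phi(R)=\pi$ has $\tau\to2R$. For $n_2<\infty$ the supremum of $D$ over all profiles is therefore $2cR/\ell+O(R^2/\ell^2)$.

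For $3\times3$ mixing the difficulty is that one splitting may be arbitrarily small compared with the other.

**Theorem 2.** *Let $N=3$.*

*(a) Let the mixing be maximal, with $\mu_{21}=\delta\le\Delta/2$. Let $V$ be non-increasing, with $V\le V_0$, and put $\varepsilon=2EV_0/\Delta$. Then*

$$
\left|\langle P-P^0\rangle\right|\le C\left(\varepsilon+\frac R\ell\right),\tag{6}
$$

*where $C$ depends only on the window, and in particular not on $\delta$ or $V$.*

*(b) For any other mixing, any masses and any profile, $\langle f\rangle$ is not constant on any interval of energies, and $D\to\sup|\langle f\rangle|>0$ as $\ell\to\infty$.*

Part (a) covers the whole range scanned in Figure 2 of [3], from the $5/9$ plateau through the resolved oscillations to the $1/3$ plateau. With the parameters used there, $\varepsilon\simeq0.015$ at 10 MeV. Some dependence on $\varepsilon$ is unavoidable, as Figure 3 of [3] shows. Part (b) says that suppression by one splitting can never cancel enhancement by the other over a range of energies, however the profile is tuned.

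Theorems 1 and 2(b) are special cases of a statement for general $N$. Put $r=\Delta/\delta$, $\bar\mu=\sum_iw_i\mu_i$ and

$$
h(t)=t\sum_{i\ne j}w_iw_j\int\eta(s)\,s\left[\tau\mu_{ij}\sin(ts\mu_{ij})+\tau'(\mu_i+\mu_j-2\bar\mu)\cos(ts\mu_{ij})\right]ds .\tag{7}
$$

Define numbers $\gamma_n$, which depend only on the profile, by

$$
\left|1-i\int_0^RV(x)\,e^{izx-i\Phi(x)}dx\right|^2=\sum_{n\ge0}\gamma_nz^n\qquad(z\text{ real}).\tag{8}
$$

**Theorem 3.** *(a) For every $N$, mixing, profile and energy,*

$$
\left|\langle P-P^0\rangle-\langle f\rangle\right|\le2(1-w_{\min})(1+n_1)\,\frac{rR}{\ell},\tag{9}
$$

$$
\left|\langle P-P^0\rangle-\langle f\rangle-\frac{h(\kappa\ell)}{\ell}\right|\le(1-w_{\min})(2+4n_1+n_2)\left(\frac{rR}{\ell}\right)^2 .\tag{10}
$$

*In maximal mixing, $\ell D$ stays bounded and bounded away from zero as $\ell\to\infty$, for every window.*

*(b) Suppose that $\langle f\rangle$ is constant on some interval of energies. Then $w_1=w_N$. The mixing is maximal if, in addition, either*

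*(i) the differences $w_j-w_1$ do not take both signs, or*

*(ii) none of $\gamma_1,\dots,\gamma_{N-1}$ vanishes.*

*Condition (ii) holds whenever $\Phi(R)\le\pi/2$. For any profile $V$, it holds for $\lambda V$ at all $\lambda>0$ outside a set with no finite accumulation point.*

For $N\le3$, condition (i) is automatic once $w_1=w_N$. Together with (9), this gives Theorems 1(b) and 2(b). Setting $N=2$ and $w_i=1/2$ in (7), (9) and (10) gives Theorem 1(a). Moreover, a production point close enough to the surface always has $\Phi(R)\le\pi/2$. Hence, for every $N$ and every profile, $f$ vanishes for all energies and all production points along the path if and only if the mixing is maximal.

We turn to the reasons for these results. The first is easily seen in the dipole picture of [3]. If the intrinsic precession frequency changes by $dk$, the spin at the solar surface turns by at most $R\,dk$, whatever the external field does. The flight to the Earth turns it by $\ell\,dk$. The Sun therefore cannot keep pace with the vacuum phase as the energy is varied.

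*Proof of Theorem 3(a).* Adding a constant to $M$ does not change $\rho$, so we may take $\|M\|=\Delta/2$. The $n$th $\kappa$-derivative of the evolution operator is $n!(-i)^n$ times an ordered integral with $n$ insertions of $M$ between unitary factors. Hence $\|\partial_\kappa^n\psi(R)\|\le(R\Delta/2)^n$. By the Leibniz rule, in the trace norm,

$$
\|\partial_\kappa^n\rho\|_1\le(R\Delta)^n,\qquad\|\partial_\kappa^nX\|_1\le2(R\Delta)^n .\tag{11}
$$

At $\kappa=0$ we have $\psi(x)=e^{-i\Phi(x)}u$, so $X(0)=0$.

Next, suppose that $B_{ii}=0$ and $|B_{ij}|\le u_iu_j$. Then $\|B\|$ is at most the norm of the matrix $uu^T-\mathrm{diag}(w_i)$. This matrix has non-negative entries, so its norm is its largest eigenvalue, which is at most $1-w_{\min}$. Let $Z(s)$ be a smooth matrix function. Integrating by parts $p=1$ or $2$ times and using $|\mathrm{tr}\,BZ|\le\|B\|\,\|Z\|_1$ gives

$$
\left|\int\eta\sum_{i\ne j}u_iu_jZ_{ij}\,e^{-is\kappa\mu_{ij}\ell}\,ds\right|\le\frac{1-w_{\min}}{(\kappa\delta\ell)^p}\int\left\|d\,(\eta Z)^{(p-1)}\right\|_1 .\tag{12}
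$$

For $p=1$ take $Z(s)=X(\kappa s)$. By (11), $\|Z'\|_1\le2R\Delta\kappa$ and $\|Z\|_1\le2R\Delta\kappa s$. The last integral in (12) is then at most $2R\Delta\kappa(1+n_1)$, which proves (9).

For $p=2$ take $Z(s)=X(\kappa s)-\kappa sX'(0)$. Then $Z(0)=Z'(0)=0$ and $\|Z''\|_1\le2(R\Delta\kappa)^2$. The integral is at most $2(R\Delta\kappa)^2(1+2n_1+n_2/2)$, which gives the right side of (10).

It remains to evaluate the subtracted term, as was done for two flavours in [11]. Shift $M$ so that $\bar\mu=0$. Then $Mu$ is orthogonal to $u$ and does not evolve at $\kappa=0$. Therefore

$$
\partial_\kappa\psi(R)\big|_{\kappa=0}=-i\int_0^Re^{-i\Phi(x)}dx\;Mu=-ie^{-i\Phi(R)}(R-\tau+i\tau')\,Mu .
$$

Subtracting the vacuum value and restoring $\bar\mu$, we find

$$
X'_{ij}(0)=u_iu_j\left[i\tau\mu_{ij}+\tau'(\mu_i+\mu_j-2\bar\mu)\right].
$$

Its contribution to the average of (2) is $h(\kappa\ell)/\ell$. This proves (10).

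Finally, in maximal mixing $f=0$, so (9) bounds $\ell D$ above. Put $\kappa=t/\ell$ with $t$ fixed. Since $X(\kappa s)-\kappa sX'(0)=O(\ell^{-2})$, we have $\ell\langle P-P^0\rangle\to h(t)$ for every window. The function $h$ is entire, and its $t^2$ coefficient is $\tau\int\eta s^2ds\,\sum w_iw_j\mu_{ij}^2>0$. Hence $\liminf\ell D\ge\sup_{t>0}|h|>0$. ∎

The factor $r$ makes (9) useless when $\delta\ll\Delta$. To remove it we separate the heavy state, as is customary [12], by passing to a rotating frame [13]. The additional step is to control the energy derivative of the remaining two-state problem.

*Proof of Theorem 2(a).* All constants depend only on the window. Choose units with $M=\mathrm{diag}(0,\delta,1)$. We have $f=0$. The terms of (2) that involve state 3 have splittings of at least $1/2$, so (11) and one integration by parts bound their averages by $CR/\ell$. The same applies to the remaining terms unless $\delta$ is small. Also, (6) is trivial unless $\varepsilon$ is small.

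We may therefore assume that $\delta$ and $a(x)=V(x)/\kappa\le C\varepsilon$ lie below a fixed small constant for all $\kappa$ in the window. Since $P$ is continuous in the $L^1$ norm of $V$, we may also take $V$ smooth and non-increasing, with $V(R)=0$.

The matrix $M+a\,uu^T$ has an isolated eigenvalue near 1, with unit eigenvector $v$ near the basis vector $e_3$. Let $Q(a,\delta)$ be the rotation in the plane of $e_3$ and $v$ that takes $e_3$ to $v$. It is analytic near $(0,0)$, and $Q(0,\delta)=1$. The matrix $Q^T(M+a\,uu^T)Q$ is block diagonal, with a real symmetric $2\times2$ block $A$.

Put $\mathbf p=(e_1+e_2)/\sqrt2$ and $\mathbf q=(e_2-e_1)/\sqrt2$. At $\delta=0$ the vector $\mathbf q$ is a null vector of $M+a\,uu^T$ and is fixed by $Q$. Hence

$$
A(a,\delta)=\omega(a)\,\mathbf p\mathbf p^T+\delta\,b(a,\delta),\qquad\omega(a)=\tfrac23a+O(a^2),\tag{13}
$$

with $\omega$ and $b$ analytic.

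The equation for $Q^T\psi$ is block diagonal apart from the term $-ia'Q^T\partial_aQ$. Because $a$ is monotone, the norm of this term has integral $O(\varepsilon)$. Also $Q^T\psi(0)=u+O(\varepsilon)$, and $Q=1$ at $x=R$. Thus

$$
X_{21}=Y+O(\varepsilon),\qquad Y=\tfrac23\,\chi_2(R)\overline{\chi_1(R)}-\tfrac13e^{-i\kappa\delta R},
$$

where $i\chi'=\kappa A\chi$ and $\chi(0)=\mathbf p$. We shall show that, throughout the window,

$$
|Y|\le C\kappa\delta R,\qquad|\partial_\kappa Y|\le C\delta R .\tag{14}
$$

One integration by parts then gives $|\langle Ye^{-i\kappa\delta\ell}\rangle|\le CR/\ell$, and (6) follows.

Without the term $\delta b$ in (13), $\chi\chi^\dagger$ would remain equal to $\mathbf p\mathbf p^T$. This proves the first bound in (14).

For the second bound, let $\chi_p,\chi_q$ be the components of $\chi$ along $\mathbf p,\mathbf q$. We claim that

$$
a(x)\,|\chi_q(x)|\le C\delta .\tag{15}
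$$

This is trivial if $a(x)\le C_1\delta$. Otherwise $a>C_1\delta$ on all of $[0,x]$. For a large enough constant $C_1$, Eq. (13) then gives $g=A_{pp}-A_{qq}\ge a/2$ there, and

$$
A=A_{pp}\,1+gT,\qquad T=-\mathbf q\mathbf q^T+\theta\,(\mathbf p\mathbf q^T+\mathbf q\mathbf p^T),\qquad\theta=A_{pq}/g,
$$

with $|\theta|\le C\delta/a$ and $|\partial_a\theta|\le C\delta/a^2$.

Since $T$ commutes with $A$, we have $(\chi^\dagger T\chi)'=2\theta'\,\mathrm{Re}(\overline{\chi_p}\chi_q)$, and $\chi^\dagger T\chi$ vanishes at the origin. Let $m$ be the maximum of $|\chi_q|$ on $[0,x]$. Integrating gives

$$
m^2\le2m\left(\max_{[0,x]}|\theta|+\int_0^x|\theta'|\right)\le Cm\,\frac{\delta}{a(x)},
$$

where the last step again uses the monotonicity of $a$. This proves (15).

At fixed $V$,

$$
\partial_\kappa(\kappa A)=A-a\,\partial_aA=O(a^2)\,\mathbf p\mathbf p^T+O(\delta).
$$

Also $\|[\mathbf p\mathbf p^T,\chi\chi^\dagger]\|\le|\chi_q|$. Duhamel's formula and (15) now give

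$$
\left\|\partial_\kappa(\chi\chi^\dagger)(R)\right\|\le\int_0^R\left\|[\partial_\kappa(\kappa A),\chi\chi^\dagger]\right\|dx\le C\int_0^R\left(\delta+a^2|\chi_q|\right)dx\le C\delta R .
$$

This is the second bound in (14). ∎

For the converse we continue to imaginary energy, where the solution is governed by the outermost layer of the Sun. Asymptotics of this kind are a familiar tool in inverse spectral theory (see e.g. [14]).

*Proof of Theorem 3(b).* The solution of (1) is entire in $\kappa$. So is $\rho_{ii}=\psi_i(R)\tilde\psi_i(R)$, where $\tilde\psi(\kappa)=\overline{\psi(\bar\kappa)}$. Thus $f$ is entire, with $f(0)=0$. Averaging multiplies its $n$th Taylor coefficient by $\int\eta s^nds>0$. The hypothesis therefore implies $f\equiv0$. As $\rho$ has unit trace,

$$
\sum_{i>1}(w_i-w_1)\,\rho_{ii}(\kappa)=\text{constant}\qquad\text{for all complex }\kappa .\tag{16}
$$

Put $\kappa=iy$ with $y\to+\infty$, and define

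$$
\alpha_j=\mu_N-\mu_j,\qquad\beta_j=\mu_j-\mu_1,\qquad\Lambda(y)=\int_0^RV(x)\,e^{-y(R-x)}dx .
$$

For every small $t>0$ we have $\Lambda(y)\ge e^{-yt}\int_{R-t}^RV$, and the last integral is positive. So $\Lambda$ decays more slowly than any exponential. For any fixed $t$, the region $x<R-t$ contributes a vanishing fraction of $\Lambda$.

The functions $\phi_j=e^{-y\mu_Nx}\psi_j/u_j$ satisfy

$$
\phi_j'=-y\alpha_j\phi_j-iV\sigma,\qquad\sigma=\sum_lw_l\phi_l,\qquad\phi_j(0)=1 .
$$

The sum $\sum_jw_j|\phi_j|^2$ is non-increasing, so $|\sigma|\le1$. For $j<N$,

$$
\phi_j(x)=e^{-y\alpha_jx}-i\int_0^xV(x')\,\sigma(x')\,e^{-y\alpha_j(x-x')}dx' .\tag{17}
$$

Since $V$ is integrable, the integral tends to zero uniformly in $x$. These $\phi_j$ are thus bounded and tend to zero uniformly away from $x=0$. By dominated convergence in the equation for $\phi_N$, we obtain $\phi_N\to e^{-iw_N\Phi(x)}$ uniformly. Hence $\sigma\to w_Ne^{-iw_N\Phi(x)}$ uniformly on $[R/2,R]$.

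Insert this in (17) at $x=R$, where the weight concentrates at the surface. With $\sim$ meaning that the ratio tends to one,

$$
\phi_j(R)\sim-iw_Ne^{-iw_N\Phi(R)}\Lambda(y\alpha_j),\qquad j<N .
$$

The function $\tilde\psi$ obeys the same equation as $\psi$ with $M\to-M$ and $V\to-V$, so the same argument applies with state 1 in place of state $N$. Multiplying the two results gives

$$
\rho_{NN}\sim iK\,\Lambda(y\Delta),\qquad\rho_{jj}\sim Kw_j\,\Lambda(y\alpha_j)\Lambda(y\beta_j)\quad(1<j<N),\tag{18}
$$

where $K=w_1w_N\exp[y\Delta R+i(w_1-w_N)\Phi(R)]$. All the quantities in (18) diverge in modulus.

To compare them, let $\Lambda_t$ be the integral $\Lambda$ restricted to $[R-t,R]$. The factors $e^{-y\alpha_j(R-x)}$ and $e^{-y\beta_j(R-x)}$ both increase with $x$, and $\alpha_j+\beta_j=\Delta$. Chebyshev's integral inequality therefore gives

$$
\Lambda_t(y\alpha_j)\,\Lambda_t(y\beta_j)\le\Lambda_t(0)\,\Lambda_t(y\Delta).
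$$

Now $\Lambda_t\sim\Lambda$ for fixed $t$, while $\Lambda_t(0)\to0$ as $t\to0$. It follows that $\rho_{jj}/\rho_{NN}\to0$ for $1<j<N$. Dividing (16) by $\rho_{NN}$ yields $w_N=w_1$.

The remaining $\rho_{jj}$ all have asymptotically the phase of $K$. Under condition (i) their contributions to (16) cannot cancel, so the left side diverges unless every $w_j$ equals $w_1$. The mixing is then maximal.

For condition (ii) we expand about $\kappa=0$. Integrating (1) gives $\rho_{ii}=w_i\,G(\kappa\mu_i,\kappa)$, where

$$
G(z,\kappa)=\left|1-i\int_0^RV(x)\,e^{izx}\,u^T\psi(x;\kappa)\,dx\right|^2
$$

is real analytic in both variables, and $G(z,0)$ is the function (8). Hence

$$
f=\sum_ic_i\,G(\kappa\mu_i,\kappa),\qquad c_i=w_i\Big(w_i-\sum_lw_l^2\Big),\qquad\sum_ic_i=0 .
$$

If the mixing is not maximal, some $c_i$ is non-zero. By the Vandermonde determinant there is a least $n$, with $1\le n\le N-1$, for which $\sum_ic_i\mu_i^n\ne0$. Then

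$$
f=\gamma_n\Big(\sum_ic_i\mu_i^n\Big)\kappa^n+O(\kappa^{n+1}),
$$

which contradicts $f\equiv0$ under (ii).

It remains to locate the zeros of $\gamma_n$. Put $\vartheta=\Phi(x)-\Phi(x')$ and $d\Omega=V(x)V(x')\,dx\,dx'$ on $0<x'<x<R$. The left side of (8) equals

$$
1+2\int V(x)\sin[zx-\Phi(x)]\,dx+2\int\cos[z(x-x')-\vartheta]\,d\Omega .
$$

Using $\sin\Phi(x)=\int_0^xV(x')\cos\vartheta\,dx'$, we find for $n\ge1$ that, up to a sign depending only on $n$,

$$
\frac{n!}{2}\,\gamma_n=\begin{cases}\displaystyle\int V(x)\,x^n\cos\Phi(x)\,dx+\int(x-x')^n\sin\vartheta\,d\Omega,&n\text{ odd},\\[3mm]\displaystyle\int\left[x^n-(x-x')^n\right]\cos\vartheta\,d\Omega,&n\text{ even}.\end{cases}
$$

Both expressions are strictly positive when $\Phi(R)\le\pi/2$. For the profile $\lambda V$, each $\gamma_n$ is thus an entire function of $\lambda$ that is non-zero for small $\lambda>0$. Its zeros are isolated, and only $N-1$ such functions are involved. ∎

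In summary, the null result of [3] holds in a uniform form that includes the region of resolved oscillations, which the argument of [4] leaves out. It is never exact: in maximal mixing the largest matter effect falls off precisely as $1/L$. For two or three flavours, maximal mixing is also the only case in which the effect goes to zero at large distance. In that limit, a daytime survival probability that is flat over any range of energies implies maximal mixing, whatever the density profile.

Two points remain open. We have not evaluated the constant in (6). For $N\ge4$ and a fixed production point, we have not excluded non-maximal exceptions that have $w_1=w_N$ and lie at one of the isolated density normalisations where condition (ii) fails.
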